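\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\dem}{\noindent\textbf{Proof: }}
\newcommand{\findem}{\hfill$\square$\par\medskip}
\newcommand{\ite}{\noindent$\bullet$ }
\newcommand{\titre}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}

\title{Hard spheres minimise Mayer's cluster integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Mayer's theory, each coefficient of the pressure of a gas is an alternating sum over connected graphs. For the one-dimensional hard-core gas, Bernardi explained why the sum over graphs with $n+1$ vertices is, up to sign, the number $(n+1)^n$ of rooted Cayley trees. We show that this identity is the equality case of an inequality satisfied by every repulsive gas, and we find the optimal form of the inequality in every dimension. Among all repulsive pair potentials on $\RR^d$ with a given second virial coefficient, hard spheres minimise the absolute value of every Mayer coefficient and maximise the radius of convergence of the Mayer series. Up to linear maps they are the only extremisers.
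\end{abstract}

\section{Introduction}
In \cite{Bernardi}, Bernardi proved combinatorially an identity that Labelle, Leroux and Ducharme \cite{LLD} had drawn from Mayer's theory of cluster integrals \cite{Mayer}. We state it in a notation which leaves the potential free. An \emph{interaction} is an integrable function $g:\RR^d\to[0,1]$, and $\|g\|$ is its $L^1$ norm. A repulsive pair potential $\phi\geq0$ at inverse temperature $\beta$ is encoded by the even function $g=1-\exp(-\beta\phi)$, and $\|g\|/2$ is its second virial coefficient. Let $\mC_n$ be the set of connected simple graphs on $\{0,\ldots,n\}$. With the convention $x_0=0$, we set
\begin{equation}\label{eq:weights}
w_g(G)=(-1)^{e(G)}\int_{(\RR^d)^n}\prod_{(i,j)\in G,\ i<j}g(x_j-x_i)\,dx_1\cdots dx_n,
\qquad M_n(g)=(-1)^n\sum_{G\in\mC_n}w_g(G).
\end{equation}
The numbers $M_n(g)$ are non-negative. The pressure at small activity $z$ is given by
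$$\beta P=-Q_g(-z),\qquad\text{where}\qquad Q_g(z)=\sum_{n\geq0}M_n(g)\frac{z^{n+1}}{(n+1)!}.$$
We call $R(g)$ the radius of convergence of $Q_g$. The result of \cite{Bernardi} concerns hard rods and reads
\begin{equation}\label{eq:Bernardi}
M_n(\one_{[-1,1]})=(n+1)^n.
\end{equation}

Kenyon and Winkler \cite{KW} met the same trees while studying the branched polymers of Brydges and Imbrie \cite{BI}. Tate \cite{Tate} later found an involution for the two-connected analogue of \eqref{eq:Bernardi}. Jansen \cite{Jansen} computed the coefficients for rods of several lengths, and Helmuth \cite{Helmuth} extended the link with polymers to some non-spherical bodies. These results are identities and do not compare one potential with another. For a general even interaction, Groeneveld \cite{Groeneveld} (see also \cite[Section 4.5]{Ruelle}) proved
\begin{equation}\label{eq:Groeneveld}
n!\,\|g\|^n\leq M_n(g)\leq(n+1)^{n-1}\|g\|^n,\qquad\text{hence}\qquad \frac1{\ee\|g\|}\leq R(g)\leq\frac1{\|g\|}.
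\end{equation}
The upper bound on $M_n$ is optimal as a function of $\|g\|$, and it has been refined by using more information on $g$ \cite{FPS,NF}. We know of no earlier improvement of the lower bound in terms of $\|g\|$ and $d$ alone. Our aim is to determine the optimal one.

Let $g^\circ$ be the indicator function of the centred ball of volume $\|g\|$. This is the gas of hard spheres with the same second virial coefficient as $g$. Define
$$\Delta(g)=\iint g(x)g(y)g(x+y)\,dx\,dy\qquad\text{and}\qquad\delta(g)=\Delta(g^\circ)-\Delta(g).$$

\begin{thm}\label{thm:main}
Let $d\geq1$ and let $g$ be an even interaction on $\RR^d$ with $\|g\|>0$. For all $n\geq2$,
$$M_n(g)\geq M_n(g^\circ)+\binom{n+1}{3}M_{n-2}(g^\circ)\,\delta(g),
\qquad\text{and}\qquad
\frac1{R(g)^2}\geq\frac1{R(g^\circ)^2}+\frac{\delta(g)}3.$$
Moreover $\delta(g)\geq0$, with equality if and only if $g$ is almost everywhere the indicator function of a centred ellipsoid. Hence, for given $d$ and $\|g\|$, these indicator functions are exactly the minimisers of each $M_n$ with $n\geq2$, and exactly the maximisers of $R$.
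\end{thm}

Different dimensions can also be compared. After a dilation we may assume $\|g\|=2$, as for hard rods. Let $b_d$ be the indicator function of the centred ball of volume $2$ in $\RR^d$.

\begin{cor}\label{cor:dim}
For all $n\geq2$,
$$(n+1)^n=M_n(b_1)<M_n(b_2)<M_n(b_3)<\cdots\qquad\text{and}\qquad 1/\ee=R(b_1)>R(b_2)>R(b_3)>\cdots.$$
Thus every even interaction with $\|g\|=2$, in any dimension, satisfies $M_n(g)\geq(n+1)^n$ and $R(g)\leq1/\ee$. Equality holds in either bound only for the hard rods of Equation~\eqref{eq:Bernardi}.
\end{cor}

We also treat mixtures. For a family $\bg=(g_{ij})_{0\leq i<j\leq n}$ of interactions, define $w_\bg(G)$ and $M(\bg)$ by using $g_{ij}$ on the edge $(i,j)$ in \eqref{eq:weights}. Let $\bg^\circ=(g_{ij}^\circ)$ and $\bg^*=(g_{ij}^*)$, where $g^*$ is the symmetric decreasing rearrangement of $g$.

\begin{thm}\label{thm:mixture}
Every family $\bg$ of interactions on $\RR^d$, even or not, satisfies $M(\bg)\geq M(\bg^*)\geq M(\bg^\circ)$.
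\end{thm}

By the inequality of Rogers \cite{Rogers} and Brascamp, Lieb and Luttinger \cite{BLL}, rearrangement increases the absolute value of each weight $w_\bg(G)$. This settles the case $n=2$, where the triangle is the only graph which is not a tree. For larger $n$ the graphs with cycles occur with both signs, so no term-by-term comparison is possible. Our main tool is a formula (Lemma~\ref{lem:formula}) which writes the derivative of the whole alternating sum, along a symmetrisation, as a sum of non-negative terms indexed by unicyclic graphs.

\medskip
Section~\ref{sec:review} collects the basic properties of Mayer's weights. In Section~\ref{sec:Cayley} we obtain the bound $(n+1)^n$ directly from Bernardi's involution, by a short argument which does not see the dimension. The derivative formula is proved in Section~\ref{sec:unicyclic}. In Section~\ref{sec:spheres} we combine it with Steiner symmetrisation to prove the three statements above.

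\medskip
Here are our conventions. A graph or multigraph $H$ has $v(H)$ vertices and $e(H)$ edges. Spanning subgraphs $S\subseteq H$ are identified with their edge sets, and $p^S=\prod_{e\in S}p_e$. A multigraph is \emph{unicyclic} if it is connected and has exactly one cycle, which may consist of two parallel edges. The letters $T$ and $U$ always stand for spanning trees and unicyclic spanning subgraphs respectively. The volume of a set $K$ is $|K|$. Inequalities between power series are understood coefficient by coefficient.

\section{Review of Mayer's weights for repulsive gases}\label{sec:review}
The integrand in \eqref{eq:weights} depends only on differences, so any vertex may be fixed at the origin instead of the vertex $0$. If $A$ is an invertible linear map, then replacing $g$ by $g\circ A^{-1}$ multiplies the weights by $|\det A|^n$. In particular, a centred ellipsoid has the same weights as the centred ball of equal volume. The first coefficients are
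$$M_0(g)=1,\qquad M_1(g)=\|g\|,\qquad M_2(g)=3\|g\|^2-\Delta(g),$$
so that $\delta(g)=M_2(g)-M_2(g^\circ)$.

The weights are continuous in $L^1$. Indeed, if all the functions in $\bg$ and $\bg'$ have norm at most $C$, then for $G\in\mC_n$,
\begin{equation}\label{eq:continuity}
|w_\bg(G)-w_{\bg'}(G)|\leq C^{n-1}\sum_{i<j}\|g_{ij}-g'_{ij}\|.
\end{equation}
To see this, change one edge at a time, choose a spanning tree containing this edge, and bound the factors outside the tree by $1$.

\titre{Example: weak potentials.} For $0<\eps\leq 1$, the interaction $x\mapsto\eps g(\eps^{1/d}x)$ has the same norm as $g$ and gives $G$ the weight $\eps^{e(G)-n}w_g(G)$. Only trees survive as $\eps\to0$, so the upper bound on $M_n$ in \eqref{eq:Groeneveld} is optimal in every dimension.

\titre{Example: attractive wells.} The hypothesis of repulsion cannot be dropped. Let $B,B'$ be centred balls with $|B|-2|B'|=2$, and let $g=\one_B-\one_{B'+a}-\one_{B'-a}$. For $|a|$ large, the terms of $\Delta(g)$ with an odd number of minus signs vanish, so $\Delta(g)\geq\Delta(\one_B)$. Thus $\int g=2$, while $M_2(g)=12-\Delta(g)$ is unbounded below as $B$ grows.

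\medskip
We now look at the alternating sum before integration. For a multigraph $H$ with edge variables $p=(p_e)$, let
$$\mu_H(p)=\sum_{S\subseteq H\text{ connected}}(-1)^{e(S)-v(H)+1}p^S.$$
Then $M(\bg)$ is the integral of $\mu_H(p)$ when $H$ is the complete graph and $p_{ij}=g_{ij}(x_j-x_i)$. The next lemma is standard (see \cite{SS}).

\begin{lemma}\label{lem:mu}
When all $p_e$ lie in $[0,1]$, the polynomial $\mu_H$ is non-negative, and it is non-decreasing in $p_e$ for each edge $e$ which is not a loop.
\end{lemma}

\dem If $H$ has no edge then $\mu_H\in\{0,1\}$. If $e$ is a loop then $\mu_H=(1-p_e)\mu_{H-e}$, and otherwise $\mu_H=\mu_{H-e}+p_e\mu_{H/e}$. Both claims follow by induction on $e(H)$.
\findem

\section{Pressure in a repulsive gas and Cayley trees}\label{sec:Cayley}
Consider a simple graph $H$ whose vertices are linearly ordered. A spanning tree is \emph{increasing} if, when it is rooted at the least vertex, every other vertex is greater than its parent. The following lemma is implicit in \cite{Bernardi}; see also Hallam and Sagan \cite{HS}.

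\begin{lemma}\label{lem:increasing}
The number $\mu_H(1,\ldots,1)$ is at least the number of increasing spanning trees of $H$. Equality holds if the smaller neighbours of each vertex are pairwise adjacent.
\end{lemma}

\dem Order the edges $(i,j)$, $i<j$, lexicographically. An edge $e$ of $H$ is \emph{active} for $S\subseteq H$ if its endpoints are joined by a path of $S$ whose edges are all greater than $e$. Adding or removing the least active edge is a sign-reversing involution on the connected spanning subgraphs having an active edge \cite{Bernardi}. Therefore $\mu_H(1,\ldots,1)$ counts the spanning trees with no active edge, which is also a case of Whitney's broken circuit theorem \cite{Whitney}.

\ite Let $T$ be increasing and let $(i,j)\notin T$ with $i<j$. The path of $T$ from $i$ to $j$ either visits a vertex smaller than $i$, or is increasing and starts with an edge $(i,l)$ with $l<j$. In both cases $(i,j)$ is not active. The edges of $T$ are not active either.

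\ite If $T$ is not increasing, some vertex $k$ has two neighbours $i<j<k$ in $T$. If $(i,j)$ is an edge of $H$, then it is active.
\findem

An inequality between functions which are affine in each $p_e$ extends from the values $p_e\in\{0,1\}$ to all $p_e\in[0,1]$. So for the complete graph $H$, Lemma~\ref{lem:increasing} gives $\mu_H(p)\geq\sum_{T\text{ increasing}}p^T$. Let $g$ be an even interaction, take $p_{ij}=g(x_j-x_i)$, and order the vertices by the first coordinates of the points $x_i$. A given rooted Cayley tree is increasing, with that root, exactly when each of the $n$ vectors from a parent to a child has a positive first coordinate. Using these vectors as variables, each rooted tree contributes $(\|g\|/2)^n$ to the integral. Hence
\begin{equation}\label{eq:Cayley}
M_n(g)\geq(n+1)^n\left(\frac{\|g\|}2\right)^n.
\end{equation}

\titre{Example: rods of several lengths.} Let particle $i$ occupy the interval $[x_i,x_i+\ell_i]$, so that $g_{ij}=\one_{[-\ell_j,\ell_i]}$. In the overlap graph, the smaller neighbours of $j$ all contain the point $x_j$. Thus equality holds in Lemma~\ref{lem:increasing}, and Cayley's formula gives
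\begin{equation}\label{eq:rods}
M(\bg)=\sum_{\text{rooted trees}}\ \prod_{j\neq\text{root}}\ell_{\text{parent}(j)}=(\ell_0+\cdots+\ell_n)^n.
\end{equation}
This is the formula of Jansen \cite{Jansen}, who asked whether the combinatorial proof of \eqref{eq:Bernardi} extends to it. Measuring positions from the midpoints of the rods shows that $M(\bg)=M(\bg^\circ)$ here. By Theorem~\ref{thm:mixture}, the value \eqref{eq:rods} is therefore the minimum of $M$ over all families on $\RR$ with $\|g_{ij}\|=\ell_i+\ell_j$.

\section{Shifted interactions and unicyclic graphs}\label{sec:unicyclic}
In this section $H$ is a loopless multigraph on $\{0,\ldots,n\}$ with oriented edges. For $x\in(\RR^D)^n$ and an edge $e$ from $i$ to $j$, we write $x_e=x_j-x_i$, where $x_0=0$. Each edge carries a \emph{shift} $c_e\in\RR^D$ and a \emph{profile} $\vp_e$, that is, a non-increasing $C^1$ function $[0,\infty)\to[0,1]$ with compact support. We study the dependence on $c=(c_e)$ of
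$$F_D(c)=\int_{(\RR^D)^n}\mu_H\Big(\big(\vp_e(|x_e-c_e|^2)\big)_{e\in H}\Big)\,dx.$$
For $D=0$ this means $F_0=\mu_H\big((\vp_e(0))_{e\in H}\big)$. For a connected spanning subgraph $A\subseteq H$, let
$$J_D(A;c)=\pi^{-n}\int_{(\RR^D)^n}\ \prod_{e\in A}\big(-\vp_e'(|x_e-c_e|^2)\big)\prod_{e\in H\setminus A}\big(1-\vp_e(|x_e-c_e|^2)\big)\,dx.$$
Every factor is non-negative, so $J_D(A;c)\geq0$. Up to normalisation, the sum $V_D(c)=\sum_{T}J_D(T;c)$ is the volume of a space of soft branched polymers. Finally, for a unicyclic subgraph $U$ we set $c(U)=\sum\pm c_e$, where the sum runs around the cycle of $U$ and the sign records whether $e$ is traversed forwards. This vector is defined up to sign.

\titre{Gaussian weights.} It is classical that Gaussian interactions have weights given by the matrix-tree theorem (see \cite{LLD}). Shifts bring in the unicyclic subgraphs.

\begin{lemma}\label{lem:Gauss}
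Let $S\subseteq H$ be connected and let $\la_e>0$ for $e\in S$. Put $\kappa=\sum_{T\subseteq S}\la^T$ and $\eta=\sum_{U\subseteq S}\la^U|c(U)|^2$. Then
$$\int_{(\RR^D)^n}\exp\Big(-\sum_{e\in S}\la_e|x_e-c_e|^2\Big)dx=\left(\frac{\pi^n}{\kappa}\right)^{D/2}\exp(-\eta/\kappa).$$
\end{lemma}

\dem Both sides factor over coordinates, so we assume $D=1$. Let $B$ be the matrix of the map $x\mapsto(\sqrt{\la_e}\,x_e)_{e\in S}$, and let $\widetilde B$ be obtained by appending the column $(\sqrt{\la_e}\,c_e)_{e\in S}$. The integral equals $\pi^{n/2}\det(B^\top B)^{-1/2}\exp(-q)$, where $q$ is the squared distance from this column to the range of $B$. By Gram's formula, $q=\det(\widetilde B^\top\widetilde B)/\det(B^\top B)$.

The matrix-tree theorem gives $\det(B^\top B)=\kappa$. By the Cauchy--Binet formula, $\det(\widetilde B^\top\widetilde B)$ is the sum of the squares of the minors of $\widetilde B$ indexed by sets of $n+1$ edges. If such a set is not connected, the first $n$ columns are dependent and the minor vanishes. Otherwise the set is a unicyclic subgraph $U$. Factor out $\sqrt{\la^U}$ and replace the row of one edge of the cycle by the signed sum of the rows around the cycle. The new row is $(0,\ldots,0,c(U))$, and the other rows correspond to a spanning tree. So the minor is $\pm\sqrt{\la^U}\,c(U)$, and $\det(\widetilde B^\top\widetilde B)=\eta$.
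\findem

\titre{The derivative formula.} We regard $\RR^D$ as the subspace $\RR^D\times\{0\}$ of $\RR^{D+2}$. Equation~\eqref{eq:reduction} below is a shifted form of the dimensional reduction predicted by Parisi and Sourlas \cite{PS} and proved by Brydges and Imbrie \cite{BI}. The new ingredient is Equation~\eqref{eq:derivative}. It has two relatives: polymers with one cycle appear in \cite{KW} when radii are varied, and on two vertices it is a smooth analogue of the formulas for moving balls used by Csik\'os \cite{Csikos} and by Bezdek and Connelly \cite{BC}.

\begin{lemma}\label{lem:formula}
For all $D\geq0$, all profiles and all shifts in $\RR^D$,
\begin{align}
F_D(c)&=V_{D+2}(c),\label{eq:reduction}\\
\frac{d}{dt}V_D(tc)&=2t\sum_{U\subseteq H}|c(U)|^2J_D(U;tc).\label{eq:derivative}
\end{align}
\end{lemma}

\dem For a connected subgraph $S\subseteq H$ and a set of edges $A\subseteq S$, let
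$$I_D(S,A;c)=\int_{(\RR^D)^n}\ \prod_{e\in A}\big(-\vp_e'(|x_e-c_e|^2)\big)\prod_{e\in S\setminus A}\vp_e(|x_e-c_e|^2)\,dx.$$
This is a continuous function of $c$. We first prove that, for each $S$,
\begin{align}
I_D(S,\emptyset;c)&=\pi^{-n}\sum_{T\subseteq S}I_{D+2}(S,T;c),\label{eq:one}\\
\sum_{T\subseteq S}\big(I_D(S,T;tc)-I_D(S,T;0)\big)&=-\int_0^t2\tau\sum_{U\subseteq S}|c(U)|^2I_D(S,U;\tau c)\,d\tau.\label{eq:two}
\end{align}

\ite Replace the profiles by exponentials $\vp_e(s)=\exp(-\la_es)$. By Lemma~\ref{lem:Gauss},
$$I_D(S,A;tc)=\la^A(\pi^n/\kappa)^{D/2}\exp(-t^2\eta/\kappa).$$
Since $\sum_T\la^T=\kappa$, Equation~\eqref{eq:one} follows. Equation~\eqref{eq:two} holds because the derivative of $\kappa\exp(-t^2\eta/\kappa)$ is $-2t\eta\exp(-t^2\eta/\kappa)$.

\ite Both sides of \eqref{eq:one} and \eqref{eq:two} are multilinear in $(\vp_e)_{e\in S}$. They are continuous for the norm $N(\vp)=\sup_{s\geq0}\ee^s(|\vp(s)|+|\vp'(s)|)$, since integrating along a spanning tree of $S$ gives $|I_D(S,A;c)|\leq\pi^{Dn/2}\prod_{e\in S}N(\vp_e)$ for all $c$. It therefore suffices to approximate a profile $\vp$, in this norm, by linear combinations of the functions $\exp(-\la s)$ with $\la=1,2,\ldots$ The function $r\mapsto\vp'(-\log r)/r$ extends continuously to $[0,1]$, so it is uniformly within $\eps$ of a polynomial $p$. Then $\psi(s)=-\int_s^\infty\ee^{-\sigma}p(\ee^{-\sigma})\,d\sigma$ is such a combination, and $N(\vp-\psi)\leq2\eps$.

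\ite Expanding the products in the definitions of $F_D$ and $J_D$ gives
$$F_D(c)=\sum_{S\text{ connected}}(-1)^{e(S)-n}I_D(S,\emptyset;c),\qquad
J_D(A;c)=\pi^{-n}\sum_{S\supseteq A}(-1)^{e(S)-e(A)}I_D(S,A;c).$$
Multiply \eqref{eq:one} and \eqref{eq:two} by $(-1)^{e(S)-n}$ and sum over $S$. The first sum is \eqref{eq:reduction}. In the second, the minus sign is absorbed because $e(U)=n+1$, and we obtain $\pi^n$ times the integrated form of \eqref{eq:derivative}.
\findem

The right-hand side of \eqref{eq:derivative} is non-negative for $t\geq0$. We shall use this in two dimensions and in three. For shifts in $\RR^2$ it gives
\begin{equation}\label{eq:planar}
V_2(c)\geq V_2(0)=F_0=\mu_H\big((\vp_e(0))_{e\in H}\big).
\end{equation}
(If $H$ has a single vertex, all these quantities are $1$.) For shifts in $\RR$, we write $\Phi_H(t)=F_1(tc)=V_3(tc)$ and get
\begin{equation}\label{eq:line}
\Phi_H'(t)=2t\sum_{U\subseteq H}c(U)^2J_3(U;tc)\geq0\qquad\text{for }t\geq0.
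\end{equation}

\titre{The contribution of triangles.} Inequality \eqref{eq:line} is enough for Theorem~\ref{thm:mixture}. The remainder terms in Theorem~\ref{thm:main} come from the subgraphs $U$ whose cycle is a triangle. We write $H[X]$ for the multigraph induced on a set $X$ of vertices, with the same shifts and profiles.

\begin{lemma}\label{lem:triangles}
Let the shifts be real and let $t\geq0$. Suppose that parallel edges have the same orientation, and that their functions $u\mapsto\vp_e((u-tc_e)^2)$ have pairwise disjoint supports. Then
$$\Phi_H'(t)\geq\sum_{0\leq i<j<k\leq n}\Phi'_{H[X]}(t)\,\Phi_{H[Y]}(t),\qquad\text{where }X=\{i,j,k\},\quad Y=\{0,\ldots,n\}\setminus\{j,k\}.$$
\end{lemma}

\dem
\ite For parallel edges, the functions $x\mapsto\vp_e(|x-tc_e|^2)$ on $\RR^3$ are supported on disjoint balls. So $J_3(U;tc)=0$ whenever $U$ contains two parallel edges. Applying \eqref{eq:line} to $H[X]$ therefore gives
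$$\Phi'_{H[X]}(t)=2t\sum_\Gamma c(\Gamma)^2J_3^X(\Gamma;tc),$$
where $\Gamma$ runs over the triangles on $X$ and $J_3^X$ is computed in $H[X]$. A unicyclic subgraph of $H$ contains at most one triangle, and all terms of \eqref{eq:line} are non-negative. Hence it is enough to prove, for each triangle $\Gamma$ on $X$, that
\begin{equation}\label{eq:triangle}
\sum_{U\supseteq\Gamma}J_3(U;tc)\geq J_3^X(\Gamma;tc)\,\Phi_{H[Y]}(t).
\end{equation}

\ite Fix the vertex $i$ at the origin instead of the vertex $0$, and write $x_l=(u_l,v_l)\in\RR\times\RR^2$. In each term on the left of \eqref{eq:triangle}, the edges of $H[X]$ contribute the integrand of $J_3^X(\Gamma;tc)$. This factor is non-negative and depends only on $x_j$ and $x_k$. To estimate the contribution of the other edges, we fix $x_j$, $x_k$ and all the $u_l$.

Let $H'$ be the loopless multigraph on $Y$ obtained by deleting the edges of $H[X]$ and merging $j$ and $k$ into $i$. The map $U\mapsto U\setminus\Gamma$ is a bijection from the unicyclic subgraphs containing $\Gamma$ to the spanning trees of $H'$. For an edge $e$ of $H'$, let $\tilde v_e$ be the difference of the $v$-coordinates of its endpoints in $H'$. Then $v_e=\tilde v_e-\tilde c_e$ for a fixed vector $\tilde c_e\in\{0,\pm v_j,\pm v_k\}$, and
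$$\vp_e(|x_e-tc_e|^2)=\tilde\vp_e(|\tilde v_e-\tilde c_e|^2),\qquad\text{where}\qquad\tilde\vp_e(s)=\vp_e\big((u_e-tc_e)^2+s\big).$$
The function $\tilde\vp_e$ is a profile, and the same relation holds between $\vp_e'$ and $\tilde\vp_e'$. So the contribution of the edges of $H'$, summed over $U$ and integrated over $(v_l)_{l\notin X}$, equals $\pi^{n-2}$ times $V_2(\tilde c)$, computed in $H'$ with the profiles $\tilde\vp_e$.

\ite By \eqref{eq:planar} and Lemma~\ref{lem:mu},
$$V_2(\tilde c)\geq\mu_{H'}\big((\tilde\vp_e(0))_{e\in H'}\big)\geq\mu_{H[Y]}\Big(\big(\vp_e((u_e-tc_e)^2)\big)_{e\in H[Y]}\Big).$$
In the second step we set to $0$ the variables of the edges which were incident to $j$ or $k$. The last expression does not depend on $x_j,x_k$, and its integral over $(u_l)_{l\notin X}$ is $\Phi_{H[Y]}(t)$. Integrating over $x_j,x_k$, with the remaining constant $\pi^{-n}\pi^{n-2}=\pi^{-2}$, gives \eqref{eq:triangle}.
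\findem

\section{Pressure in a repulsive gas and hard spheres}\label{sec:spheres}
We now deform an arbitrary interaction into a ball. Interactions are not assumed to be even until the discussion of equality.

\titre{Comparison of series.} For $s\geq0$, let
$$\theta_s(z)=\frac{z}{\sqrt{1-sz^2/3}}=z+\frac{s}{6}z^3+\cdots.$$
This series has non-negative coefficients, and it satisfies $\partial_s\theta_s=\theta_s^3/6$ and $\theta_s\circ\theta_{s'}=\theta_{s+s'}$. For two interactions $g,h$, possibly in different dimensions, we write $g\succeq h$ if
$$s:=M_2(g)-M_2(h)\geq0\qquad\text{and}\qquad Q_g\geq Q_h\circ\theta_s.$$
By the properties of $\theta_s$, this relation is transitive. It is preserved by limits in which each $M_n$ converges, and in particular by $L^1$ limits, thanks to \eqref{eq:continuity}.

\begin{lemma}\label{lem:order}
If $g\succeq h$ and $s=M_2(g)-M_2(h)$, then
$$M_n(g)\geq M_n(h)+\binom{n+1}3M_{n-2}(h)\,s\quad\text{for }n\geq2,\qquad\text{and}\qquad R(g)^{-2}\geq R(h)^{-2}+s/3.$$
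\end{lemma}

\dem All coefficients are non-negative, so $Q_g\geq Q_h(z+sz^3/6)\geq Q_h+\frac{s}{6}z^3Q_h'$. This is the first claim. Now let $0<z<R(g)$. The series $Q_h\circ\theta_s$ converges at $z$, and $Q_h$ has linear coefficient $1$. Hence $\theta_s$ converges at $z$ and $Q_h$ converges at $\theta_s(z)$. Therefore $z^{-2}-s/3=\theta_s(z)^{-2}\geq R(h)^{-2}$, and we let $z$ tend to $R(g)$.
\findem

\titre{Steiner symmetrisation.} Write the points of $\RR^d$ as $(u,y)\in\RR\times\RR^{d-1}$. The \emph{Steiner symmetral} $K^\dagger$ of a bounded measurable set $K$ is obtained by replacing each section $\{u:(u,y)\in K\}$ by the centred interval of the same length. This operation does not increase the $L^1$ distance between indicator functions. To reach $K^\dagger$ we slide intervals towards the origin, as in \cite{BLL}.

\begin{lemma}\label{lem:Steiner}
Every bounded measurable set $K$ satisfies $\one_K\succeq\one_{K^\dagger}$. Every family $(K_{ij})$ of such sets satisfies $M\big((\one_{K_{ij}})\big)\geq M\big((\one_{K_{ij}^\dagger})\big)$.
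\end{lemma}

\dem
\ite By $L^1$ approximation, we may assume that $K$ is a finite union of boxes $[c_a-r_a,c_a+r_a]\times\Lambda_a$, where each $\Lambda_a$ is a half-open cell of a fixed grid in $\RR^{d-1}$, and the intervals over a given cell are disjoint. (For $d=1$ there is one cell, a point.) Let $K^t$ be obtained by replacing each $c_a$ by $tc_a$. We decrease $t$ from $1$ and stop at the first value $t_0$ at which two intervals over the same cell touch. If no cell carries two intervals, we stop at $t_0=0$.

In the first case $K^{t_0}$ is a union of fewer boxes and has the same symmetral as $K$. In the second case $K^{t_0}=K^\dagger$. By induction on the number of boxes, it is enough to prove $\one_K\succeq\one_{K^{t_0}}$.

\ite Choose profiles $\vp_a$ with support in $[0,r_a^2)$. For $t_0\leq t\leq1$, define the interaction
$$g^t(u,y)=\sum_a\one_{\Lambda_a}(y)\,\vp_a\big((u-tc_a)^2\big).$$
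Given $y=(y_1,\ldots,y_n)\in(\RR^{d-1})^n$ and $y_0=0$, form a multigraph $H_y$ as follows. For each $i<j$ and each $a$ with $y_j-y_i\in\Lambda_a$, put an edge from $i$ to $j$ with shift $c_a$ and profile $\vp_a$. The hypothesis of Lemma~\ref{lem:triangles} holds. In particular, the subgraphs containing parallel edges contribute nothing to $\Phi_{H_y}(t)$, and expanding the products in \eqref{eq:weights} gives
\begin{equation}\label{eq:fibres}
M_n(g^t)=\int\Phi_{H_y}(t)\,dy.
\end{equation}
Only finitely many multigraphs $H_y$ occur, and $H_y$ is connected only for $y$ in a bounded set. So \eqref{eq:fibres} is a finite linear combination and can be differentiated term by term.

In Lemma~\ref{lem:triangles}, the multigraph $H_y[X]$ depends only on $y_j-y_i$ and $y_k-y_i$, while $H_y[Y]$ depends only on $(y_l-y_i)_{l\notin X}$. The integral of each product therefore factors, and
$$\frac{d}{dt}M_n(g^t)\geq\binom{n+1}3M_{n-2}(g^t)\,\frac{d}{dt}M_2(g^t)\qquad\text{for }n\geq2.$$

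\ite Put $Q_t=Q_{g^t}$ and $m(t)=M_2(g^t)$. By \eqref{eq:line} we have $m'(t)\geq0$. Since $M_0(g^t)$ and $M_1(g^t)$ are constant, the last display says that the series
$$E_t=\partial_tQ_t-m'(t)\,\frac{z^3}6\,\partial_zQ_t$$
has non-negative coefficients. Let $s(t)=m(1)-m(t)\geq0$. The chain rule gives
$$\frac{d}{dt}\big(Q_t\circ\theta_{s(t)}\big)=E_t\circ\theta_{s(t)}\geq0.$$
Hence $Q_1\geq Q_{t_0}\circ\theta_{s(t_0)}$, that is, $g^1\succeq g^{t_0}$. Letting each $\vp_a$ tend pointwise to $\one_{[0,r_a^2)}$ proves $\one_K\succeq\one_{K^{t_0}}$.

\ite For a family, we slide the boxes of all the sets simultaneously, and stop when two intervals of the same set over the same cell touch. The edges of $H_y$ from $i$ to $j$ are now built from the boxes of $K_{ij}$. Equation~\eqref{eq:fibres} holds for the smoothed family, so its value of $M$ is non-decreasing in $t$ by \eqref{eq:line}. We remove the smoothing and conclude by induction on the total number of boxes.
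\findem

The weights are invariant under rotations, so Lemma~\ref{lem:Steiner} holds for symmetrisation about any hyperplane through the origin. Every bounded measurable set can be brought arbitrarily close in $L^1$ to the centred ball of equal volume by finitely many such symmetrisations \cite{BLL,LL}. Several sets can be treated one after the other, because a symmetrisation never increases the distance to a centred ball. Passing to the limit, we obtain
\begin{equation}\label{eq:goal}
g\succeq g^\circ\qquad\text{and}\qquad M(\bg)\geq M(\bg^\circ)
\end{equation}
whenever $g$ and the $g_{ij}$ are indicator functions of bounded sets.

\titre{Soft potentials.} A general interaction can be imitated by a rapidly oscillating indicator function. We use the following form of equidistribution.

\begin{lemma}\label{lem:equi}
Let $q=(q_1,\ldots,q_m)$ be real polynomials on $\RR^k$ such that no non-trivial integer combination of them is constant. Let $\Psi$ be a bounded Borel function on $\RR^k\times(\RR/\ZZ)^m$ which has compact support and is continuous almost everywhere. Then
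$$\lim_{N\to\infty}\int\Psi(x,Nq(x))\,dx=\iint\Psi(x,\omega)\,dx\,d\omega.$$
\end{lemma}

\dem Restrict $x$ to a large closed cube. The image of an absolutely continuous measure under a non-constant polynomial is absolutely continuous. So the Riemann--Lebesgue lemma gives the result for $\Psi=a(x)\exp(2\pi\mathrm{i}\,\nu\cdot\omega)$ with $a$ continuous and $\nu\in\ZZ^m$. By the Stone--Weierstrass theorem, the images of Lebesgue measure under $x\mapsto(x,Nq(x))$ converge weakly to the product measure. The portmanteau theorem completes the proof.
\findem

For a continuous interaction $g$ with compact support, let $K_N(g)$ be the set of points $x$ such that the fractional part of $N|x|^2$ is less than $g(x)$. This set is bounded. Let $\bg$ be a family of such interactions and let $G\in\mC_n$. The quadratic forms $|x_j-x_i|^2$, $0\leq i<j\leq n$, are linearly independent. Indeed, for $i\geq1$ only one of them contains $x_i\cdot x_j$, and the others are $|x_1|^2,\ldots,|x_n|^2$. We apply Lemma~\ref{lem:equi} to these forms and to
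$$\Psi(x,\omega)=\prod_{(i,j)\in G}\one_{\omega_{ij}<g_{ij}(x_j-x_i)},\qquad\omega_{ij}\in[0,1).$$
It shows that the weight of $G$ for the family $(\one_{K_N(g_{ij})})$ tends to $w_\bg(G)$. The case $n=1$ gives $|K_N(g)|\to\|g\|$, so the corresponding balls converge as well. Thus \eqref{eq:goal} holds for continuous interactions with compact support. By \eqref{eq:continuity}, it holds for all interactions.

Applying \eqref{eq:goal} to $\bg^*$ gives $M(\bg^*)\geq M(\bg^\circ)$. Next, choose independent uniform levels $\tau_{ij}\in(0,1)$. By Fubini's theorem, applied to each graph, $M(\bg)$ is the expected value of $M$ on the indicator functions of the sets $\{g_{ij}>\tau_{ij}\}$. Likewise $M(\bg^*)$ is its expected value on the centred balls with the same volumes. So \eqref{eq:goal} also gives $M(\bg)\geq M(\bg^*)$, and Theorem~\ref{thm:mixture} is proved.

\titre{Example: hard bodies.} Let the particles be translates of compact sets $A_0,\ldots,A_n$, for instance rotated copies of one body. Then $g_{ij}=\one_{A_i-A_j}$. By the Brunn--Minkowski inequality, $|A_i-A_j|$ does not increase when each body is replaced by a ball of equal volume. By Theorem~\ref{thm:mixture} and Lemma~\ref{lem:mu}, neither does $M(\bg)$. Averaging over orientations, we see that spheres minimise every $M_n$ among freely rotating hard bodies of a given volume.

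\titre{Cases of equality.} The two inequalities of Theorem~\ref{thm:main}, and the fact that $\delta(g)\geq0$, follow from \eqref{eq:goal} and Lemma~\ref{lem:order}. Centred ellipsoids have the same weights as balls. It remains to show that an even interaction with $\|g\|>0$ and $\delta(g)=0$ is the indicator function of a centred ellipsoid.

Let $\psi$ be bounded and symmetric decreasing, with value $\psi_0$ on the boundary of the ball defining $g^\circ$. Then $(\psi-\psi_0)(g^\circ-g^*)\geq0$ almost everywhere, so $\int\psi g^*\leq\int\psi g^\circ$. A convolution of symmetric decreasing functions is symmetric decreasing. Starting with Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}, we can thus replace the three factors one at a time:
$$\Delta(g)\leq\Delta(g^*)\leq\int(g^**g^*)\,g^\circ\leq\int(g^\circ*g^\circ)\,g^*\leq\Delta(g^\circ).$$
If $\delta(g)=0$, the last inequality is an equality. The function $\psi=g^\circ*g^\circ$ takes the value $\psi_0$ only on the boundary of the ball, so $g^*=g^\circ$ almost everywhere. Hence $g=\one_K$ for a set $K$ such that the triple $(K,K,K)$ gives equality in Riesz's inequality.

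Burchard \cite{Burchard} proved that if three sets of finite positive volume give equality in Riesz's inequality, and the $d$-th roots of their volumes satisfy the strict triangle inequalities, then they are homothetic ellipsoids up to null sets. So $K$ is an ellipsoid, and it is centred because $g$ is even. Finally $M_{n-2}(g^\circ)>0$ by \eqref{eq:Cayley}, so no other even interaction is extremal. Theorem~\ref{thm:main} is proved.

\titre{Change of dimension.} We show that an interaction on $\RR^{d+1}$ can be imitated on $\RR^d$. Let $h$ be a continuous interaction on $\RR^d\times\RR$ with compact support, and fix $n_0\geq1$. After a volume-preserving linear map, we may assume that its support lies in $\RR^d\times(-\eps,\eps)$ with $(n_0+1)\eps<1$. Then $h$ defines a function $\bar h$ on the cylinder $\RR^d\times\RR/\ZZ$. A cycle with at most $n_0+1$ edges is too short to wind around the cylinder, so $h$ and $\bar h$ give the same weight to each $G\in\mC_n$ with $n\leq n_0$.

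Let $\xi(x)$ be the first coordinate of $x\in\RR^d$, and set $h_N(x)=\bar h(x,N\xi(x))$. Lemma~\ref{lem:equi}, with the polynomials $\xi(x_1),\ldots,\xi(x_n)$, gives $M_n(h_N)\to M_n(h)$ for $n\leq n_0$. Letting $h\to b_{d+1}$ in $L^1$ and $n_0\to\infty$, we find interactions $g_m$ on $\RR^d$ such that $M_n(g_m)\to M_n(b_{d+1})$ for every $n$. Since $g_m\succeq g_m^\circ$ and $g_m^\circ\to b_d$, it follows that $b_{d+1}\succeq b_d$.

By Lemma~\ref{lem:order}, it only remains to check that $\Delta(b_{d+1})<\Delta(b_d)$. The third virial coefficient of hard spheres is known \cite{LB}. In our normalisation,
$$\Delta(b_d)=6\int_0^{\pi/3}\sin^d\alpha\,d\alpha\ \Big/\int_0^{\pi/2}\sin^d\alpha\,d\alpha.$$
Passing from $d$ to $d+1$ multiplies the integral over $[0,\pi/3]$ by less than $\sin(\pi/3)$, and the integral over $[\pi/3,\pi/2]$ by more than $\sin(\pi/3)$. So the ratio strictly decreases. Together with Equation~\eqref{eq:Bernardi} and Theorem~\ref{thm:main}, this establishes Corollary~\ref{cor:dim}.

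\begin{thebibliography}{99}
\small
\bibitem{Bernardi} O. Bernardi. Solution to a combinatorial puzzle arising from Mayer's theory of cluster integrals. \emph{S\'em. Lothar. Combin.} 59, 2008. arXiv:0803.4386.
\bibitem{BC} K. Bezdek and R. Connelly. Pushing disks apart: the Kneser--Poulsen conjecture in the plane. \emph{J. Reine Angew. Math.} 553:221--236, 2002.
\bibitem{BLL} H. J. Brascamp, E. H. Lieb and J. M. Luttinger. A general rearrangement inequality for multiple integrals. \emph{J. Funct. Anal.} 17:227--237, 1974.
\bibitem{BI} D. C. Brydges and J. Z. Imbrie. Branched polymers and dimensional reduction. \emph{Ann. of Math.} 158:1019--1039, 2003.
\bibitem{Burchard} A. Burchard. Cases of equality in the Riesz rearrangement inequality. \emph{Ann. of Math.} 143:499--527, 1996.
\bibitem{Csikos} B. Csik\'os. On the volume of the union of balls. \emph{Discrete Comput. Geom.} 20:449--461, 1998.
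\bibitem{NF} R. Fern\'andez and Nguyen Tong Xuan. Convergence of cluster and virial expansions for repulsive classical gases. arXiv:1909.13257.
\bibitem{FPS} R. Fern\'andez, A. Procacci and B. Scoppola. The analyticity region of the hard sphere gas. Improved bounds. \emph{J. Stat. Phys.} 128:1139--1143, 2007.
\bibitem{Groeneveld} J. Groeneveld. Two theorems on classical many-particle systems. \emph{Phys. Lett.} 3:50--51, 1962.
\bibitem{HS} J. Hallam and B. Sagan. Factoring the characteristic polynomial of a lattice. \emph{J. Combin. Theory Ser. A} 136:39--63, 2015.
\bibitem{Helmuth} T. Helmuth. Dimensional reduction for generalized continuum polymers. \emph{J. Stat. Phys.} 165, 2016. arXiv:1605.09093.
\bibitem{Jansen} S. Jansen. Cluster and virial expansions for the multi-species Tonks gas. \emph{J. Stat. Phys.} 161, 2015. arXiv:1503.02338.
\bibitem{KW} R. Kenyon and P. Winkler. Branched polymers. \emph{Amer. Math. Monthly} 116:612--628, 2009. arXiv:0709.2325.
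\bibitem{LLD} G. Labelle, P. Leroux and M. G. Ducharme. Graph weights arising from Mayer's theory of cluster integrals. \emph{S\'em. Lothar. Combin.} 54:B54m, 2007.
\bibitem{LL} E. H. Lieb and M. Loss. \emph{Analysis}, second edition. Amer. Math. Soc., 2001.
\bibitem{LB} M. Luban and A. Baram. Third and fourth virial coefficients of hard hyperspheres of arbitrary dimensionality. \emph{J. Chem. Phys.} 76:3233--3241, 1982.
\bibitem{Mayer} J. E. Mayer and M. G. Mayer. \emph{Statistical Mechanics}. Wiley, 1940.
\bibitem{PS} G. Parisi and N. Sourlas. Critical behavior of branched polymers and the Lee--Yang edge singularity. \emph{Phys. Rev. Lett.} 46:871--874, 1981.
\bibitem{Rogers} C. A. Rogers. A single integral inequality. \emph{J. London Math. Soc.} 32:102--108, 1957.
\bibitem{Ruelle} D. Ruelle. \emph{Statistical Mechanics: Rigorous Results}. Benjamin, 1969.
\bibitem{SS} A. D. Scott and A. D. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J. Stat. Phys.} 118:1151--1261, 2005.
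\bibitem{Tate} S. J. Tate. A solution to the combinatorial puzzle of Mayer's virial expansion. \emph{Ann. Inst. Henri Poincar\'e D} 2:229--262, 2015.
\bibitem{Whitney} H. Whitney. A logical expansion in mathematics. \emph{Bull. Amer. Math. Soc.} 38:572--579, 1932.
\end{thebibliography}

\end{document}
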